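\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\ssum}[1]{\sum_{\substack{#1}}}
\newcommand{\ee}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator*{\EE}{{\mathbb E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bb}{{\bf b}}
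\numberwithin{equation}{section}

\title{Automatic sequences beyond the P\'olya--Vinogradov range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Burgess's range for character sums remains valid with automatic coefficients. If $\chi$ is primitive to a cubefree modulus $q$, then $\sum a_n\chi(n)$ exhibits a power saving on every interval of length $q^{1/4+\ee}$, with an exponent independent of the automaton. We also show that Kloosterman sums with automatic coefficients cancel over initial intervals of length $\exp((\log q)^{2/3+\ee})$, for every modulus. Both sums were previously estimated in the P\'olya--Vinogradov range, which stops at $q^{1/2}$. The main tool is a differencing inequality in which the shifts are dilates of one short pattern, by almost as many factors as the length of the sum allows.
\end{abstract}

\maketitle

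\section{Introduction}

A sequence $(a_n)$ is \emph{automatic} in base $k$ when $a_n$ can be read off from the state that a finite automaton reaches after processing the base-$k$ digits of $n$. Such sequences are expected not to correlate with oscillating functions of arithmetic origin. M\"ullner~\cite{Mullner} confirmed this for the M\"obius function, and Drappeau and M\"ullner~\cite{DM} for exponentials of rational functions modulo $q$.

This paper concerns the two basic sums
\begin{equation}\label{eq:sums}
\sum_{n\in\cI}a_n\chi(n),\qquad \ssum{n\in\cI\\(n,q)=1}a_n\e_q(c\bar n)
\qquad\big(\e(z)=\e^{2\pi iz},\ \e_q(z)=\e(z/q)\big),
\end{equation}
where $\cI$ is an interval of integers, $\chi$ is a character modulo $q$, and $n\bar n\equiv1\pmod q$. The question is how short $\cI$ may be. For prime $q$, the method of~\cite{DM} gives cancellation in both sums when $|\cI|\ge q^{1/2+\ee}$, the \emph{P\'olya--Vinogradov range}.

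For constant coefficients there are two classical ways past this range. Burgess~\cite{Burgess} treats the first sum on any interval of length $q^{1/4+\ee}$. The method of Karatsuba~\cite{Karatsuba}, developed by Korolev~\cite{Korolev} and by Bourgain and Garaev~\cite{BG1,BG2}, treats the second on initial intervals shorter than any power of $q$. Both rest on multiplicative changes of variable, which scramble the digits. We show that both ranges nevertheless hold for \emph{all} automatic sequences.

\subsection*{Statement of results}

Only one property of automatic sequences will be used.

\begin{definition}
Let $k\ge2$ and $w\ge1$. A complex sequence $(a_n)_{n\ge0}$ has \emph{rank at most $w$ in base $k$} if $|a_n|\le1$ for all $n$ and if, for every power $K$ of $k$, the matrix
$$(a_{Kv+u})_{v\ge0,\ 0\le u<K}$$
has rank at most $w$.
\end{definition}

A sequence bounded by $1$ and produced by an automaton with $w$ states has rank at most $w$ (Section~\ref{sec:automata}). There are many other examples. The Walsh functions have rank $1$. So have the sequences $\e(\alpha s_k(n)+\beta n)$, where $s_k$ is the sum of digits.

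Our main theorem is the following.

\begin{theorem}\label{th:burgess}
Given $\ee>0$ and an integer $D\ge0$, there exist $C,\delta>0$, depending only on $\ee$ and $D$, with the following property. Let $q$ be cubefree, $\chi$ a primitive character modulo $q$, $(a_n)$ a sequence of rank at most $w$ in base $k$, and $P$ a real polynomial of degree at most $D$. Then
\begin{equation}\label{eq:burgess}
\sum_{n\in\cI}a_n\chi(n)\e(P(n))\ll_{\ee,D,k}w^C|\cI|\,q^{-\delta}
\end{equation}
for every interval $\cI\subset\NN$ with $|\cI|\ge q^{1/4+\ee}$.
\end{theorem}

For instance, if $q$ is prime, then
$$\ssum{y<n\le y+x\\ s_2(n)\text{ even}}\Big(\frac nq\Big)\ll_\ee xq^{-\delta}\qquad(y\ge0,\ x\ge q^{1/4+\ee}).$$

For Kloosterman sums we allow an arbitrary modulus and an additional multiplicative factor.

\begin{theorem}\label{th:kloosterman}
Let $(a_n)$ have rank at most $w$ in base $k$, and let $f$ be a multiplicative function with $|f|\le1$. For $q\ge16$, $(c,q)=1$ and $2\le N\le q$, we have
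\begin{equation}\label{eq:kloosterman}
\ssum{1\le n\le N\\(n,q)=1}a_nf(n)\e_q(c\bar n)\ll_k wN\Big(\frac{(\log q)^{2/3}\log\log q}{\log N}\Big)^{1/4}.
\end{equation}
\end{theorem}

The third remark following \cite[Theorem~1]{DM} raises the problem of sparse automatic sets, and in particular of one missing digit in a small base. For character sums, we treat base $10$ with fewer than $q^{1/2}$ terms.

\begin{theorem}\label{th:sparse}
Let $\cS$ be the set of positive integers whose decimal expansion avoids a given digit. For every prime $q$, every non-principal character $\chi$ modulo $q$ and every interval $\cI\subset\NN$,
$$\sum_{n\in\cS\cap\cI}\chi(n)\ll|\cS\cap\cI|\,q^{-1/10000}+q^{0.446},$$
with an absolute implied constant.
\end{theorem}

\begin{remarks}\hfill
\begin{enumerate}[1-]
\item Constant sequences are automatic. Lowering the exponent $1/4$ in Theorem~\ref{th:burgess} would therefore improve Burgess's range for arbitrary intervals. Our saving is much smaller than his: the proof gives $\delta=\exp(-O(D+1/\ee))$.

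\item The rank in~\eqref{eq:burgess} may be a small power of $q$, and the automaton may change from one digit to the next. Thus, on an interval of length $q^{1/4+\ee}$, the character $\chi$ is uncorrelated with every bounded function computed by reading the digits once, in order, with $\ee'\log q$ bits of memory, for some $\ee'>0$ depending on $\ee$.

\item The bound~\eqref{eq:kloosterman} is $o(N)$ once $N\ge\exp((\log q)^{2/3+\ee})$. The exponent $2/3$ is the one reached in~\cite{BG1} for constant coefficients. Multiplying $a_n$ by $\e_q(bn)$ preserves the rank, so the phases $\e_q(c\bar n+bn)$ are covered too. As in the constant case, the saving is logarithmic and the interval must start at the origin. We prove nothing new about Kloosterman sums over arbitrary intervals.
\end{enumerate}
\end{remarks}

Theorem~\ref{th:burgess} has the following consequence for congruences over automatic sets.

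\begin{corollary}\label{cor}
For each $\ee>0$ there exist $\delta>0$ and $r\in\NN$, depending only on $\ee$, such that the following holds. Let $\cS\subset\NN$ have an automatic indicator function, let $q$ be prime, and let $\cI\subset\NN$ be an interval with
$$|\cI|\ge q^{1/4+\ee},\qquad |\cS\cap\cI|\ge|\cI|q^{-\delta/2}.$$
Then the number of primitive roots modulo $q$ in $\cS\cap\cI$ is
$$\frac{\varphi(q-1)}{q-1}|\cS\cap\cI|\big\{1+O_{\ee,\cS}(q^{-\delta/3})\big\}.$$
Moreover, for $q\nmid c$, the congruence $n_1\dotsm n_r\equiv c\pmod q$ has
$$\frac{|\cS\cap\cI|^r}{q-1}\big\{1+O_{\ee,\cS}(q^{-\delta/3})\big\}$$
solutions with all $n_j\in\cS\cap\cI$.
\end{corollary}

In particular, for large $q$ every interval of length $q^{1/4+\ee}$ contains a primitive root with even binary digit sum. Since $\delta$ does not depend on the base, sparse sets are allowed as well. If $k\ge k_0(\ee)$ and $q$ is large, there is a primitive root up to $q^{1/4+\ee}$ that avoids any prescribed digit in base $k$.

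\subsection*{Context and overview}

The closest earlier work is~\cite{DM}. It uses the carry property of Mauduit and Rivat~\cite{MR} and the structure theory of~\cite{Mullner} to reduce a sum $\sum a_nF(n)$ to correlations $\sum F(n)\overline{F(n+h)}$ with small $h$. For $F=\chi$ this leads to character sums with a quadratic argument, to which Burgess's method does not apply.

Character sums over sets defined by digits were studied by Banks, Conflitti and Shparlinski~\cite{BCS}, and by Dietmann, Elsholtz and Shparlinski~\cite{DES}. To our knowledge, the earlier bounds for missing digits and a general prime modulus need more than $q^{1/2}$ terms. The case $a_n=1$ of~\eqref{eq:burgess}, for prime $q$, goes back to Enflo and Chang and was sharpened by Heath-Brown and Pierce; see~\cite{HBP}. Orthogonality of automatic sequences to multiplicative functions~\cite{LM} concerns intervals starting at the origin and gives no power saving. Results drawn from the zeros of $L(s,\chi)$, such as the zero-free half-plane announced in~\cite{OAI}, also concern sums starting at the origin. Short Kloosterman sums with multiplicative weights appear in~\cite{KorolevW}.

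Our starting point is Spiegelhofer's idea~\cite{Spiegelhofer} of removing successive blocks of digits by repeated differencing, which produces the cubes familiar from Gowers norms; see also~\cite{BKM,MS}. Each differencing step needs a shift that leaves certain digits unchanged. In a progression of difference $d$, the suitable shifts normally depend on $d$, and there are then too many patterns for Burgess's argument to handle.

The new point is that one family of patterns can serve a very large set of differences. Write integers in a large base $H$, and take $d$ with three consecutive zero digits in every group of $m$ digits. For a sum of length $N$, there are about $N^{1-4/m}$ such $d$. At each position, one of $d,dH,\dotsc,dH^{m-1}$ has a run of zeros. Differencing along these $m$ directions removes the weight $a_n$ entirely, whichever $d$ was chosen. What remains is a product of values $\chi(n+dc)$ and their conjugates, with $c$ independent of $d$. This product depends only on $n/d$ modulo $q$, which is what Burgess's argument requires.

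Section~\ref{sec:weil} collects the bounds on complete and bilinear sums, and Section~\ref{sec:automata} the facts about rank. The differencing inequality (Proposition~\ref{prop:cubes}) is proved in Section~\ref{sec:vdc}. Theorems~\ref{th:burgess}, \ref{th:kloosterman} and~\ref{th:sparse} are proved in Sections~\ref{sec:burgess}, \ref{sec:kloosterman} and~\ref{sec:sparse} respectively.

We write $\EE$ for an average over a finite set, $[B]=\{1,\dotsc,B\}$, and $\cC$ for complex conjugation. For a character, $\chi^{-1}$ means $\bar\chi$. The letter $p$ denotes a prime. The letter $\eta$ denotes an arbitrarily small positive number, which may change from line to line and on which implied constants may depend.

\section{Weil bounds}\label{sec:weil}

\begin{lemma}\label{le:local}
Let $\psi$ be a primitive character modulo $p^\nu$, with $\nu\in\{1,2\}$. Let $u_1,\dotsc,u_t$ be integers, one of which is incongruent modulo $p$ to all the others. For any signs $\sigma_i=\pm1$,
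$$\Big|\sum_{x\bmod p^\nu}\prod_{i=1}^t\psi^{\sigma_i}(x+u_i)\Big|\le tp^{\nu/2}.$$
\end{lemma}

\begin{proof}
Let $\nu=1$, and let $\psi$ have order $n\ge2$. The summand is $\psi$ evaluated at a polynomial with at most $t$ distinct roots. One root has multiplicity $1$ or $n-1$, so the polynomial is not an $n$-th power. The claim is Weil's bound~\cite[Theorem~11.23]{IK}.

Let $\nu=2$. Then $z\mapsto\psi(1+pz)$ is a non-trivial additive character modulo $p$. Write $x=x_0+pz$. The sum over $z$ vanishes unless all the $x_0+u_i$ are units and $\sum_i\sigma_i/(x_0+u_i)\equiv0\pmod p$. This rational function has a pole with residue $\pm1$. It is therefore non-zero, and has fewer than $t$ zeros.
\end{proof}

We need Burgess's moment estimate for a product of shifted characters.

\begin{lemma}\label{le:moment}
Let $\chi$ be primitive to a cubefree modulus $q$. Given integers $c_1,\dotsc,c_s$ and signs $\sigma_i=\pm1$, put
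$$\Psi(x)=\prod_{i=1}^s\chi^{\sigma_i}(x+c_i).$$
Let $g$ be the product of the primes $p\mid q$ that divide $c_i-c_1$ for some $i\ne1$. For integers $B,r\ge1$ and coefficients $|\lambda_b|\le1$,
$$\sum_{x\bmod q}\Big|\EE_{b\in[B]}\lambda_b\Psi(x+b)\Big|^{2r}\ll_{r,s}q^\eta\big(gq^{1/2}+qB^{-r}\big).$$
\end{lemma}

\begin{proof}
Expanding the power gives one complete sum for each $(b_1,\dotsc,b_{2r})\in[B]^{2r}$. For $p\mid q$, form a graph on $[2r]$ by joining $j\ne j'$ when $b_j-b_{j'}\equiv c_i-c_{i'}\pmod p$ for some $i,i'$. Let $h$ be the product of the primes $p\mid q$ for which this graph has no isolated vertex.

If $p\nmid gh$ and $j$ is isolated, then $b_j+c_1$ is incongruent modulo $p$ to all the other $b_{j'}+c_i$, so Lemma~\ref{le:local} applies. At the remaining primes we use $p^\nu\le p\cdot p^{\nu/2}$. By the Chinese remainder theorem, the complete sum is
\begin{equation}\label{eq:complete}
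\ll q^\eta\min(q^{1/2}gh,\,q).
\end{equation}

We now count the tuples with a given $h>1$. Let $h_j$ be the product of the primes $p\mid h$ for which $j$ is not the least vertex of its component. For $p\mid h$ there are at most $r$ components, so $\prod_jh_j\ge h^r$. If $p\mid h_j$, then $b_j$ is congruent modulo $p$ to an earlier $b_{j'}$ plus a sum of at most $2r$ differences $c_i-c_{i'}$. Hence, given $h_j$ and $b_1,\dotsc,b_{j-1}$, the integer $b_j$ lies in $O(q^\eta)$ classes modulo $h_j$. There are $O(q^\eta)$ choices for $(h_j)$. Since $h_j\le h$, we have
$$\min(h_j,B)\ge\min(h,B)^{\log h_j/\log h}.$$
The proportion of tuples with the given $h$ is therefore
$$\ll q^\eta\prod_j\min(h_j,B)^{-1}\le q^\eta\min(h,B)^{-r}.$$
This holds trivially for $h=1$ as well. By~\eqref{eq:complete}, each divisor $h\le B$ of $q$ contributes $O(q^\eta gq^{1/2})$, and each $h>B$ contributes $O(q^{1+\eta}B^{-r})$.
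\end{proof}

The next lemma is a standard part of Burgess's method; compare~\cite{FI}.

\begin{lemma}\label{le:ratios}
Let $\cI$ be an interval of $N$ integers, and let $1\le A\le N$ with $2AN\le q$. Let $R(x)$ count the pairs $(n,d)\in\cI\times[A]$ with $(d,q)=1$ and $n\bar d\equiv x\pmod q$. Then
$$\sum_{x\bmod q}R(x)^2\ll AN\log(2A).$$
\end{lemma}

\begin{proof}
We count solutions of $n_1d_2\equiv n_2d_1\pmod q$. For fixed $d_1,d_2$, the integer $n_1d_2-n_2d_1$ stays in an interval of length less than $q$, so it can equal only one multiple of $q$. The resulting linear equation has at most $1+N(d_1,d_2)/\max(d_1,d_2)$ solutions. Summing over $d_1,d_2$ gives the result.
\end{proof}

Finally, we quote a bilinear estimate of Bourgain and Garaev. It follows from \cite[Theorem~2]{BG2} and is Corollary~3 in the arXiv version of that paper.

\begin{lemma}\label{le:BG}
Let $N_1,N_2,r_1,r_2,q$ be positive integers and $(c,q)=1$. For $i=1,2$, let $\cQ_i$ be a set of primes up to $N_i$ that do not divide $q$. Then
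$$\Big|\sum_{p_1\in\cQ_1}\sum_{p_2\in\cQ_2}\e_q(c\bar p_1\bar p_2)\Big|
\le(2r_1)^{1/r_2}(2r_2)^{1/r_1}N_1N_2\prod_{i=1}^2\Big(\frac{N_i^{r_i-1}}{q^{1/2}}+\frac{q^{1/2}}{N_i^{r_i}}\Big)^{1/(2r_1r_2)}.$$
\end{lemma}

\section{Auxiliary results on automata}\label{sec:automata}

Suppose that $(a_n)$ is bounded by $1$ and is produced by an automaton with $w$ states. As in~\cite{DM}, we may take the automaton to read the most significant digit first and to ignore leading zeros. If $K$ is a power of $k$, the row $(a_{Kv+u})_{0\le u<K}$ is determined by the state reached after reading $v$. There are at most $w$ distinct rows, so $(a_n)$ has rank at most $w$.

For a power $H>1$ of $k$ and $n\in\ZZ$, write $n_i=\lfloor n/H^i\rfloor\bmod H$ for the $i$-th digit of $n$ in base $H$.

\begin{lemma}\label{le:split}
Let $(a_n)$ have rank at most $w$ in base $k$.
\begin{enumerate}[(i)]
\item Let $K$ be a power of $k$, and let $V$ be a finite set of non-negative integers. There are $w'\le w$, elements $v_1,\dotsc,v_{w'}\in V$ and functions $\beta_i:V\to\CC$ with $|\beta_i|\le1$ such that
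$$a_{Kv+u}=\sum_{i=1}^{w'}\beta_i(v)a_{Kv_i+u}\qquad(v\in V,\ 0\le u<K).$$
\item Let $t\ge1$, and let $y\ge0$ be a multiple of $H^t$. On $[y,y+H^t)$, the sequence $a_n$ is a sum of at most $w^{t-1}$ functions of the form $\prod_{0\le i<t}\alpha_i(n_i)$, with $|\alpha_i|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $w'$ be the rank of the submatrix with rows in $V$; we may assume $w'\ge1$. Choose a $w'\times w'$ minor of largest absolute value. Its rows $v_1,\dotsc,v_{w'}$ span the row space. By Cramer's rule, each coefficient $\beta_i(v)$ is either zero or, up to sign, the ratio of a minor to the chosen one.

(ii) The case $t=1$ is trivial. For $t>1$, apply (i) with $K=H^{t-1}$ and $V=\{y/K,\dotsc,y/K+H-1\}$. Then $\beta_i(v)$ is a function of the digit $n_{t-1}$. The induction hypothesis applies to $a_{Kv_i+u}$ as a function of $u$.
\end{proof}

\section{Van der Corput differencing along dilated cubes}\label{sec:vdc}

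Let $\cI$ be an interval, $F:\ZZ\to\CC$ a function, and $B,s_0,\dotsc,s_{m-1}$ positive integers. For $\bb=(b_j^{(0)},b_j^{(1)})_{0\le j<m}\in[B]^{2m}$ and $\omega\in\{0,1\}^m$, let $|\omega|=\sum_j\omega_j$, and define
$$X(F,\cI;B;s_0,\dotsc,s_{m-1})=\EE_{\bb\in[B]^{2m}}\ \EE_{n\in\cI}\ \prod_{\omega\in\{0,1\}^m}\cC^{|\omega|}F\Big(n+\sum_js_jb_j^{(\omega_j)}\Big).$$
For each $n$, the average over $\bb$ is the $2^m$-th power of a box norm. In particular $X\ge0$.

\begin{lemma}\label{le:box}
Let $F,T_0,\dotsc,T_{m-1}:\ZZ\to\CC$ be bounded by $1$, and let $\theta>0$. Assume that $B\sum_js_j\le\theta|\cI|$. Assume also that, for each $j$ and each $b\in[B]$, we have $T_j(n+s_jb)=T_j(n)$ for all but at most $\theta|\cI|$ integers $n\in\cI$. Then
$$\Big|\EE_{n\in\cI}F(n)\prod_jT_j(n)\Big|\le X(F,\cI;B;s_0,\dotsc,s_{m-1})^{1/2^m}+O_m(\theta).$$
\end{lemma}

\begin{proof}
For $(b_j)\in[B]^m$, put $t=\sum_js_jb_j$. Replacing $n$ by $n+t$ changes the average by $O(\theta)$. Moreover, $T_j(n+t)=T_j(n+t-s_jb_j)$ for all but $2\theta|\cI|$ integers $n\in\cI$. Up to $O_m(\theta)$, the average therefore equals
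$$\EE_{n\in\cI}\ \EE_{(b_j)\in[B]^m}F(n+t)\prod_jT_j(n+t-s_jb_j).$$
For fixed $n$, the $j$-th factor of the product does not depend on $b_j$. Apply the Cauchy--Schwarz inequality $m$ times, the $j$-th application duplicating $b_j$ and removing all copies of $T_j$. This bounds the inner average by the box norm of $(b_j)\mapsto F(n+t)$. H\"older's inequality in $n$ completes the proof.
\end{proof}

Fix $m\ge4$ and a power $H>1$ of $k$. Let $\cD$ be the set of integers $0\le d<H^{m(m-1)}$ whose base-$H$ digits vanish at all positions congruent to $-1$, $-2$ or $-3$ modulo $m$. It has $H^{(m-1)(m-3)}$ elements and is a disjoint union of intervals of $H^{m-3}$ integers. Every $d\in\cD$ satisfies
\begin{equation}\label{eq:bohr}
dH^m<H^{m^2-3},\qquad\{d/H^{mt}\}<H^{-3}\quad(t=0,1,2,\dotsc),
\end{equation}
where $\{\cdot\}$ is the fractional part.

\begin{proposition}\label{prop:cubes}
Let $(a_n)$ have rank at most $w$ in base $k$, and let $F:\ZZ\to\CC$ be bounded by $1$. Let $N=H^{m^2}$ and $\cI=[y,y+N)\cap\ZZ$, where $y\ge0$ is a multiple of $N$. For every non-zero $d\in\cD$,
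$$\Big|\EE_{n\in\cI}a_nF(n)\Big|\ll_m w^{m^2}\big(X_d^{1/2^m}+H^{-1}\big),$$
where
$$X_d=\EE_{\bb\in[H]^{2m}}\ \EE_{n\in\cI}\ \prod_{\omega\in\{0,1\}^m}\cC^{|\omega|}F(n+dc_\omega),\qquad c_\omega=\sum_{j=0}^{m-1}H^jb_j^{(\omega_j)}.$$
\end{proposition}

What matters here is that the integers $c_\omega$ depend on $\bb$ but not on $d$.

\begin{proof}
By Lemma~\ref{le:split}(ii), at the cost of a factor $w^{m^2}$, we may replace $a_n$ by $\prod_{i<m^2}\alpha_i(n_i)$. Write this product as $T_0\dotsm T_{m-1}$, where
$$T_j(n)=\prod_{\substack{0\le i<m^2\\ i+1\equiv j\ (\mathrm{mod}\ m)}}\alpha_i(n_i).$$
We apply Lemma~\ref{le:box} with $B=H$ and $s_j=dH^j$. By~\eqref{eq:bohr}, $B\sum_js_j\le2NH^{-3}$.

Let $i$ occur in $T_j$, so that $i+1=j+mt$ with $t\ge0$. For $b\in[H]$, \eqref{eq:bohr} gives
$$\{s_jb/H^{i+1}\}=\{bd/H^{mt}\}<H^{-2}.$$
Thus $s_jb/H^i$ is congruent modulo $H$ to a real number in $[0,1/H)$. Adding $s_jb$ to $n$ therefore leaves the digit $n_i$ unchanged, unless $\{n/H^i\}>1-1/H$. Since $H^i\mid N$, this happens for at most $N/H$ integers $n\in\cI$.

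Each $T_j$ involves $m$ digits, so the hypotheses of Lemma~\ref{le:box} hold with $\theta=m/H$. The quantity $X$ in that lemma is $X_d$.
\end{proof}

\section{Proof of Theorem~\ref{th:burgess}}\label{sec:burgess}

We may assume that $\ee\le1/4$, and that $q$ is large in terms of $\ee,D,k$. Implied constants in this section may depend on these three parameters. Let $m$ be the least integer exceeding $\max(D,14/\ee)$. Let $H$ be the largest power of $k$ such that $N:=H^{m^2}\le q^{1/4+\ee/2}$. Then
\begin{equation}\label{eq:sizeN}
N\asymp q^{1/4+\ee/2},\qquad q^{1/4}\le N\le q^{3/8}.
\end{equation}
Apart from at most $2N\le2|\cI|q^{-\ee/2}$ integers, $\cI$ is a union of intervals $[y,y+N)$ with $N\mid y$. It suffices to treat one such interval, which we denote again by $\cI$.

\subsection{Removing the coefficients}

Let $\cD^*=\{d\in\cD:(d,q)=1\}$. An interval of $H^{m-3}$ integers contains $H^{m-3}\varphi(q)/q+O(q^\eta)$ integers coprime to $q$. Hence
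\begin{equation}\label{eq:sizeD}
|\cD^*|\gg q^{-\eta}H^{m^2-4m}.
\end{equation}

Apply Proposition~\ref{prop:cubes} to $F(n)=\chi(n)\e(P(n))$. As $\deg P<m$, the polynomial phase cancels in the product over $\omega$. For $d\in\cD^*$ the factors $\chi(d)$ cancel too, because exactly half of the terms are conjugated. The product therefore equals $\Psi_\bb(n\bar d)$, where
$$\Psi_\bb(x)=\prod_{\omega\in\{0,1\}^m}\cC^{|\omega|}\chi(x+c_\omega).$$
Averaging over $d\in\cD^*$ and using H\"older's inequality, we obtain
\begin{equation}\label{eq:reduction}
\Big|\EE_{n\in\cI}a_nF(n)\Big|\ll w^{m^2}\Big(\big(\EE_\bb|S_\bb|\big)^{1/2^m}+H^{-1}\Big),\qquad
S_\bb=\EE_{d\in\cD^*}\EE_{n\in\cI}\Psi_\bb(n\bar d).
\end{equation}

\subsection{Degenerate cubes}

Let $c_{\bf0}$ be the vertex with $\omega=(0,\dotsc,0)$. Let $g_\bb$ be the product of the primes $p\mid q$ dividing $c_\omega-c_{\bf0}$ for some $\omega\ne{\bf0}$. Call $\bb$ \emph{degenerate} if $g_\bb>q^{\ee/4}$. In that case, for some $\omega\ne{\bf0}$, the number $c_\omega-c_{\bf0}$ is divisible by a divisor $t>q^{\ee/2^{m+2}}$ of $q$.

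Fix $t$ and $\omega$, and choose $j$ with $\omega_j=1$. Given the other coordinates of $\bb$, the condition $t\mid c_\omega-c_{\bf0}$ confines $b_j^{(1)}$ to one class modulo $t/(t,H^j)$. Since $t$ is cubefree, $(t,H^j)\le k^2$. The proportion of degenerate $\bb$ is therefore
\begin{equation}\label{eq:degenerate}
\ll q^\eta\big(q^{-\ee/2^{m+2}}+H^{-1}\big).
\end{equation}

\subsection{Burgess's argument}

Let $\bb$ be non-degenerate, and put $B=H^m$. For $d\in\cD^*$ and $b\in[B]$, we have $db\le NH^{-3}$ by~\eqref{eq:bohr}. Replacing $n$ by $n+db$ and averaging over $b$ gives
$$S_\bb=\EE_{d\in\cD^*}\EE_{n\in\cI}W(n\bar d)+O(H^{-3}),\qquad W(x)=\EE_{b\in[B]}\Psi_\bb(x+b).$$
Let $R(x)$ be as in Lemma~\ref{le:ratios}, with $A=H^{m^2-m}$. That lemma applies by~\eqref{eq:sizeN}. Take $r=2m$. By the inequalities of H\"older and Cauchy--Schwarz,
\begin{equation}\label{eq:holder}
\Big|\EE_{d,n}W(n\bar d)\Big|^{2r}\le\Big(\EE_{d,n}|W(n\bar d)|^r\Big)^2\le\frac{\sum_xR(x)^2}{N^2|\cD^*|^2}\sum_{x\bmod q}|W(x)|^{2r}.
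\end{equation}
By Lemma~\ref{le:ratios}, \eqref{eq:sizeD} and~\eqref{eq:sizeN}, the fraction is
$$\ll q^\eta H^{-2m^2+7m}=q^\eta N^{-2+7/m}\ll q^{\eta-1/2-\ee+3\ee/16}.$$
Since $B^r=N^2\ge q^{1/2}$, Lemma~\ref{le:moment} bounds the last sum in~\eqref{eq:holder} by $O(q^{\eta+1/2+\ee/4})$. Thus~\eqref{eq:holder} is $O(q^{-\ee/2})$, and
$$S_\bb\ll q^{-\ee/(8m)}+H^{-3}.$$

We insert this into~\eqref{eq:reduction}, using $|S_\bb|\le1$ and~\eqref{eq:degenerate} for the degenerate $\bb$. As $H\ge q^{1/(4m^2)}$, we obtain~\eqref{eq:burgess} with $C=m^2$ and $\delta=\exp(-O(m))$. \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Take $\delta\le1/4$ from Theorem~\ref{th:burgess} with $D=0$, and put $M=|\cS\cap\cI|$. The sum of $\chi$ over $\cS\cap\cI$ is $O(Mq^{-\delta/2})$ if $\chi$ is non-principal. If $\chi$ is principal, it is $M+O(|\cI|q^{-1/4})=M+O(Mq^{-\delta/2})$. The indicator function of the primitive roots is
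$$\frac{\varphi(q-1)}{q-1}\sum_{t\mid q-1}\frac{\mu(t)}{\varphi(t)}\sum_{\chi\text{ of order }t}\chi(n),$$
and the divisor bound gives the first claim. The second follows from orthogonality of characters, with $r=\lceil4/\delta\rceil$.
\end{proof}

\section{Proof of Theorem~\ref{th:kloosterman}}\label{sec:kloosterman}

We first extract two small prime factors from $n$. Differencing in the cofactor then removes $a_n$, and leaves a phase that is bilinear in the inverses of the two primes.

Implied constants in this section may depend on $k$. Put
$$\cL=\log q,\qquad Y=\exp(\cL^{2/3}\log\cL),\qquad Z=N^{1/10},\qquad\rho=\Big(\frac{\log Y}{\log N}\Big)^{1/4}.$$
We must prove the bound $O(w\rho N)$. Note that $\rho\ge\cL^{-1/12}$. We may assume that $q$ is large and that $N\ge Y^{100}$, since the bound is otherwise trivial. Let $B=\lfloor\cL\rfloor$, and let $K$ be the least power of $k$ with $K\ge Z^2B^2$. Then $K\le N^{1/4}$, and $q_1:=q/(q,K)$ satisfies $q^{3/4}\le q_1\le q$.

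By Lemma~\ref{le:split}(i), at the cost of a factor $w$, we may replace $a_n$ by $\alpha(n)\beta(n)$. Here $\alpha,\beta:\ZZ\to\CC$ are bounded by $1$, the function $\alpha$ is $K$-periodic, and $\beta(n)$ depends only on $\lfloor n/K\rfloor$. Let $E(n)=\e_q(c\bar n)$ if $(n,q)=1$, and $E(n)=0$ otherwise. With $G=\alpha\beta E$, we have to show that
$$S:=\sum_{n\le N}f(n)G(n)\ll\rho N.$$

\subsection{Extracting two primes}

Put $\kappa(x)=\log q_1/(2\log x)$. For $i=1,2$, let $\cP_i$ be the set of primes $p\in[Y,Z]$, $p\nmid q$, such that
$$i/4\le\{\kappa(p)\}<(i+1)/4.$$
We have $1\le\kappa(Z)\le\kappa(Y)\le\cL^{1/3}/(2\log\cL)$. Let $j$ be an integer with $[j,j+1]\subset[\kappa(Z),\kappa(Y)]$. By Mertens's theorem, the primes with $\kappa(p)\in[j+i/4,\,j+(i+1)/4)$ have reciprocal sum
$$\frac1{4j}+O\Big(\frac1{j^2}+\frac1{\log Y}\Big).$$
The primes $p\ge Y$ dividing $q$ contribute $O(\cL/Y)$ in total. Summing over $j$, we find
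\begin{equation}\label{eq:mertens}
\log(1/\rho)-O(1)\le\sum_{p\in\cP_i}\frac1p\ll\log\cL.
\end{equation}
By the upper bound sieve~\cite[Theorem~2.2]{HR}, only $O(\rho N)$ integers $n\le N$ have no prime factor in $\cP_i$. Only $O(N/Y)$ are divisible by the square of a prime $p\ge Y$.

Let $\pi_i(n)$ count the primes of $\cP_i$ dividing $n$, and set
$$\gamma(\ell)=\frac{f(\ell)}{(1+\pi_1(\ell))(1+\pi_2(\ell))}\quad(\ell\ge1),\qquad\gamma(\ell)=0\quad(\ell\le0).$$
Outside the exceptional sets above, we have Ramar\'e's identity
$$f(n)=\ssum{p_1p_2\ell=n\\ p_i\in\cP_i}f(p_1)f(p_2)\gamma(\ell).$$
For every $n$, the right-hand side has modulus at most $1$, because $1+\pi_i(\ell)\ge\pi_i(n)$. Hence
\begin{equation}\label{eq:ramare}
|S|\le\sum_{p_1\in\cP_1}\sum_{p_2\in\cP_2}\Big|\sum_{\ell\le N/(p_1p_2)}\gamma(\ell)G(p_1p_2\ell)\Big|+O(\rho N).
\end{equation}

Split each $\cP_i$ into $O(\cL^2)$ non-empty sets $\cQ_i$, in each of which the ratio of the largest element to the smallest is at most $1+1/\cL$. For a pair $(\cQ_1,\cQ_2)$, put
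$$N_i=\max\cQ_i,\qquad M=\lfloor N/(N_1N_2)\rfloor\gg N^{4/5}.$$
Replacing the range of $\ell$ in~\eqref{eq:ramare} by $[M]$ costs $O(N(\log\cL)^2/\cL)$ in total, by~\eqref{eq:mertens}. We shall show that
\begin{equation}\label{eq:theta}
\Theta:=\EE_{p_1\in\cQ_1}\EE_{p_2\in\cQ_2}\Big|\EE_{\ell\in[M]}\gamma(\ell)G(p_1p_2\ell)\Big|
\ll\cL^{-1/6}+\cL^{-5}\Big(\frac{N_1N_2}{|\cQ_1||\cQ_2|}\Big)^{1/4}.
\end{equation}
Granting this, the pair contributes
$$M|\cQ_1||\cQ_2|\Theta\ll\cL^{-1/6}\sum_{p_1\in\cQ_1}\sum_{p_2\in\cQ_2}\frac N{p_1p_2}+N\cL^{-5}.$$
The total over the $O(\cL^4)$ pairs is $O(N\cL^{-1/6}(\log\cL)^2)=O(\rho N)$, as required.

\subsection{Removing the coefficients}

Let $d=p_1p_2\le Z^2$. We apply Lemma~\ref{le:box} on $[M]$, with $m=2$ and
$$F(\ell)=\gamma(\ell)E(d\ell),\qquad T_0(\ell)=\beta(d\ell),\quad s_0=1,\qquad T_1(\ell)=\alpha(d\ell),\quad s_1=K.$$
The function $T_1$ is $K$-periodic. If $T_0(\ell+b)\ne T_0(\ell)$ with $b\in[B]$, then $(d\ell,d\ell+dB]$ contains a multiple of $K$. At most $2dM/K$ multiples can occur in this way, each for at most $B$ values of $\ell$. This affects at most $2M/B$ values of $\ell$. Also $B(1+K)\le M/B$, so we may take $\theta=2/B$.

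Raise the conclusion of the lemma to the fourth power and average over $p_1,p_2$. The factors $\gamma$ do not depend on $p_1,p_2$, so
\begin{equation}\label{eq:fourth}
\Theta^4\ll B^{-4}+\EE_{\bb\in[B]^4}\EE_{\ell\in[M]}\Big|\EE_{p_1,p_2}\prod_{\omega\in\{0,1\}^2}\cC^{|\omega|}E\big(p_1p_2(x+\omega_0h_0+\omega_1h_1)\big)\Big|,
\end{equation}
where
$$x=\ell+b_0^{(0)}+Kb_1^{(0)},\qquad h_0=b_0^{(1)}-b_0^{(0)},\qquad h_1=K(b_1^{(1)}-b_1^{(0)}).$$
The product vanishes unless $\Pi=x(x+h_0)(x+h_1)(x+h_0+h_1)$ is coprime to $q$. In that case it equals $\e_q(cu\bar p_1\bar p_2)$, with
$$u\equiv\bar x-\overline{x+h_0}-\overline{x+h_1}+\overline{x+h_0+h_1}\equiv h_0h_1(2x+h_0+h_1)\overline\Pi\pmod q.$$

\subsection{The bilinear sum}

The proportion of $\bb$ with $h_0h_1=0$ is $O(1/B)$. Put $g=(q,2x+h_0+h_1)$. For each $\bb$,
$$\EE_{\ell\in[M]}\log g\le\sum_{t\mid q}\Lambda(t)\Big(\frac2t+\frac1M\Big)\ll\log\cL.$$
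So the proportion of $\ell$ with $g>Y^{1/8}$ is $O(\log\cL/\log Y)=O(\cL^{-2/3})$. These two cases together contribute $O(\cL^{-2/3})$ to~\eqref{eq:fourth}.

In the remaining terms, $(q,u)$ is a multiple of $(q,K)$ and is at most $(q,K)B^2g\le(q,K)Y^{1/4}$. The phase is therefore $\e_{q'}(c'\bar p_1\bar p_2)$, where
$$(c',q')=1,\qquad q_1Y^{-1/4}\le q'\le q_1.$$
Apply Lemma~\ref{le:BG} modulo $q'$, with $r_i=\lceil\kappa(N_i)\rceil\le\cL^{1/3}/\log\cL$. We have $q_1^{1/2}=N_i^{\kappa(N_i)}$. Since $N_i\in\cP_i$, the fractional part of $\kappa(N_i)$ lies in $[1/4,3/4)$. Hence
$$\frac{N_i^{r_i-1}}{\sqrt{q'}}+\frac{\sqrt{q'}}{N_i^{r_i}}\le(Y^{1/8}+1)N_i^{-1/4}\le2Y^{-1/8}.$$
As $\log Y/(r_1r_2)\ge(\log\cL)^3$, it follows that
$$\sum_{p_1\in\cQ_1}\sum_{p_2\in\cQ_2}\e_{q'}(c'\bar p_1\bar p_2)\ll N_1N_2\,\cL\exp\big(-\tfrac18(\log\cL)^3\big)\ll N_1N_2\cL^{-20}.$$
Inserting this into~\eqref{eq:fourth} gives~\eqref{eq:theta}, and completes the proof. \qed

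\section{Proof of Theorem~\ref{th:sparse}}\label{sec:sparse}

Here we use a single differencing step, which keeps the loss from sparsity small. We may assume that $q$ is large. Let $K$ be the largest power of $10$ not exceeding $q^{3/20}$, and let $L$ be the least power of $10$ that is at least $q^{19/60}$. Put $B=\lfloor q^{1/6}\rfloor$, so that $KB\le L$. Let $\sigma=\log9/\log10=0.95424\ldots$

Cut $\cI$ at the multiples of $KL$. The incomplete pieces, and the piece lying in $[0,KL)$, contain $O((KL)^\sigma)=O(q^{0.446})$ elements of $\cS$. Every other piece $[y,y+KL)$ either misses $\cS$ or meets it in the set
$$\{y+u+Kv:u\in U,\ v\in V\},$$
where $U\subset[0,K)$ and $V\subset[0,L)$ have $K^\sigma$ and $L^\sigma$ elements. It suffices to prove that the sum $\Sigma$ of $\chi$ over such a set is $O(|U||V|q^{-1/10000})$.

By the Cauchy--Schwarz inequality in $v$,
\begin{equation}\label{eq:cs}
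|\Sigma|^2\le|V|\big(|U|L+2\Delta\big),\qquad
\Delta=\ssum{u,u'\in U\\u<u'}\Big|\sum_{0\le v<L}\chi(y+u+Kv)\bar\chi(y+u'+Kv)\Big|.
\end{equation}
Put $d=u'-u$ and $\Psi(x)=\chi(x)\bar\chi(x+\bar K)$. Replace $v$ by $v+db$ and average over $b\in[B]$. As $dB<L$, the inner sum becomes
$$\sum_{|v|<L}\frac1B\ssum{b\in[B]\\0\le v+db<L}\Psi(x+b),\qquad x=(y+u+Kv)\overline{Kd}.$$
The condition on $b$ defines a subinterval of $[B]$. The Fourier transform of any such interval is bounded at $\xi$ by $\min(B,\|\xi\|^{-1})$, whose integral over $[0,1]$ is $O(\log q)$. Hence, for some real $\xi$,
$$\Delta\ll\log q\sum_{x\bmod q}R'(x)|W(x)|,\qquad W(x)=\EE_{b\in[B]}\e(b\xi)\Psi(x+b),$$
where $R'(x)$ counts the triples $(u,u',v)$ that give $x$.

Clearly $\sum_xR'(x)\ll|U|^2L$. The map $(u,u',v)\mapsto(y+u+Kv,d)$ is injective, and $4K^2L\le q$. Lemma~\ref{le:ratios} therefore gives $\sum_xR'(x)^2\ll K^2L\log q$. Lemma~\ref{le:moment}, with $r=3$ and $g=1$, gives $\sum_x|W(x)|^6\ll q^{1/2+\eta}$. By H\"older's inequality,
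$$\Delta\ll q^\eta(|U|^2L)^{2/3}(K^2Lq^{1/2})^{1/6}.$$
Returning to~\eqref{eq:cs}, we obtain
$$\frac{|\Sigma|^2}{|U|^2|V|^2}\ll K^{-\sigma}L^{1-\sigma}+q^\eta\big(q^{1/2}K^{2-4\sigma}L^{5-6\sigma}\big)^{1/6}.$$
The first term is $O(q^{-1/10})$. The expression in parentheses is $\asymp q^{143/60-5\sigma/2}$, and $143/60-5\sigma/2<-0.0022$. Since $0.0022/12>1/10000$, the theorem follows. \qed

\end{document}
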